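\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=154mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rea}{Re}

\title[The second Robin eigenvalue outside a convex set]{A short proof of the fixed-area inequality for the second Robin eigenvalue outside a planar convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

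\begin{abstract}
Krej\v{c}i\v{r}\'{i}k and Lotoreichik recently showed that, among the exteriors of smooth convex planar sets of given area, the exterior of the disk has the largest second Robin eigenvalue. We give a short proof of their theorem, including the case of equality. We keep their trial space and show that, on each parallel curve, the energy of every normalized trial function lies below one and the same exact derivative. A single integration then gives the result. The geometry enters through Wirtinger's inequality and the fact that the parallel curves are closed.
\end{abstract}

\maketitle

\section{Introduction and main result}

For the Robin Laplacian with a negative boundary parameter, the ball is a natural candidate for maximizing the low eigenvalues at fixed volume. On bounded domains this expectation is only partly correct. It fails for the first eigenvalue when the coupling is strong~\cite{FK}, and it holds for the second eigenvalue in an explicit range of the parameter~\cite{FL}.

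This note deals with the exterior $\Omega^\ext:=\R^2\setminus\overline\Omega$ of a bounded smooth planar domain $\Omega$. Krej\v{c}i\v{r}\'{i}k and Lotoreichik~\cite{KL18,KL20} proved that the disk maximizes the first eigenvalue of $\Omega^\ext$ among simply connected $\Omega$ of given area or perimeter. They used parallel coordinates, a method going back to Payne and Weinberger~\cite{PW}. In~\cite[Conjecture~1.2]{KL24} they conjectured the same for the second eigenvalue. For convex $\Omega$, a comparison with a disk was obtained first in terms of the maximal curvature~\cite{EL}, then at fixed elastic energy~\cite{KL24}, and finally at fixed area~\cite{KL26}. Our purpose is to simplify the proof of this last result.

For $\alpha\in\R$, the Robin Laplacian on $\Omega^\ext$ is the self-adjoint operator of the form
\[
 \mathfrak q_\alpha[u]=\int_{\Omega^\ext}|\nabla u|^2\dd x+\alpha\int_{\partial\Omega}|u|^2\dd s,
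 \qquad u\in H^1(\Omega^\ext;\C),
\]
and its second min--max value is
\begin{equation}\label{eq:minmax}
 \lambda_2^\alpha(\Omega^\ext)
 =\inf_{\substack{\mathcal L\subset H^1(\Omega^\ext)\\ \dim\mathcal L=2}}\
 \max_{0\ne u\in\mathcal L}\frac{\mathfrak q_\alpha[u]}{\|u\|^2_{L^2(\Omega^\ext)}}.
\end{equation}
Since the essential spectrum is $[0,\infty)$, see~\cite[Section~2]{KL18}, we always have $\lambda_2^\alpha(\Omega^\ext)\le0$. We write $\cB_R$ for a disk of radius $R$.

\begin{theorem}[{\cite[Theorem~1.1]{KL26}}]\label{thm:main}
Suppose that $\Omega\subset\R^2$ is a bounded convex domain of class $C^\infty$ and of area $\pi R^2$. Then
\[
 \lambda_2^\alpha(\Omega^\ext)\le\lambda_2^\alpha(\cB_R^\ext)\qquad\text{for all }\alpha\in\R.
\]
For $\alpha<-1/R$, the two sides are equal exactly when $\Omega$ is a disk.
\end{theorem}

The only earlier proof known to us is that of~\cite{KL26}, and we take three ideas from it. The first is the trial space, whose phase depends on the distance to the boundary (an idea attributed there to ChatGPT~6 Astra). The second is to bound the variance of this phase by the isoperimetric deficit. The third is to control the cross term by a second-order Taylor remainder. No result of~\cite{KL26} is used.

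The simplification comes from two changes. First, we work on one parallel curve at a time, with the phase as the variable of integration, and treat all trial functions together. The curvature then disappears from the energy, and the theorem reduces to the differential inequality~\eqref{eq:key}. This replaces the integral identities for the radial profile, the cancellation identities involving the curvature, and the estimation and comparison of the entries of a $2\times2$ matrix in~\cite{KL26}. Second, we obtain the variance bound from one application of Wirtinger's inequality, by an argument that allows the curvature to vanish. This replaces the Fourier computation and the approximation by strictly convex domains. The proof also gives the inequality with a larger disk on the right-hand side; see Remark~\ref{rem:larger}.

\subsection*{Structure of the paper}
Section~\ref{sec:disk} recalls the solution for the disk, and Section~\ref{sec:geom} contains the geometric inequality. In Section~\ref{sec:phase} we introduce the phase and estimate its averages. Section~\ref{sec:proof} proves the theorem and ends with two remarks.

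\section{The radial profile for the exterior of the disk}\label{sec:disk}

Separation of variables~\cite[Proposition~2.4]{KL24} shows that $\lambda_2^\alpha(\cB_R^\ext)=0$ for $\alpha\ge-1/R$. For $\alpha<-1/R$ it gives $\lambda_2^\alpha(\cB_R^\ext)=-k^2$, where $k>0$ solves $kK_1'(kR)=\alpha K_1(kR)$ and $K_1$ is the modified Bessel function. In the latter case set
\[
 r:=R+t,\qquad g(t):=K_1(kr),\qquad t\ge0.
\]
By standard properties of $K_1$~\cite[Chapter~10]{DLMF}, both $g$ and $g'$ decay exponentially, and
\begin{equation}\label{eq:g}
 g>0,\qquad g'<0,\qquad g'(0)=\alpha g(0).
\end{equation}
Bessel's equation $g''+g'/r=(k^2+r^{-2})g$, multiplied by $g$, reads
\begin{equation}\label{eq:bessel}
 (g')^2+k^2g^2+\frac{g^2}{r^2}=(gg')'+\frac{gg'}{r}.
\end{equation}

\section{A consequence of Wirtinger's inequality}\label{sec:geom}

From now on $\Omega$ is as in Theorem~\ref{thm:main}, and $L=2\pi p$ is its perimeter. We identify $\R^2$ with $\C$ and let $\gamma(s)$ run through $\partial\Omega$ counterclockwise with unit speed. Write the outward unit normal of $\Omega$ as $\nu=e^{\ii\theta}$. Then
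\[
 \gamma'=\ii\nu,\qquad \theta'\ge0,\qquad \theta(s+L)=\theta(s)+2\pi.
\]
The symbol $\oint$ denotes integration over one period in $s$, and $\mathrm d f$ stands for $\partial_sf\dd s$.

Wirtinger's inequality~\cite[Theorem~258]{HLP} states that $\int_0^{2\pi}Y^2\le\int_0^{2\pi}(Y')^2$ for every real $2\pi$-periodic $C^1$ function $Y$ of mean zero. Expressing the isoperimetric deficit through the support function, as we do next, is classical and goes back to Hurwitz~\cite{H}.

\begin{lemma}\label{lem:eta}
There is a smooth real $L$-periodic function $\eta$ such that
\[
 \mathrm d\eta=p\dd\theta-\mathrm ds
 \qquad\text{and}\qquad
 \oint\eta^2\dd\theta\le2\pi(p^2-R^2).
\]
\end{lemma}

\begin{proof}
Write $\gamma=(h+\ii m)\nu$ with real $h$ and $m$. The equation $\gamma'=\ii\nu$ becomes
\[
 \mathrm dh=m\dd\theta,\qquad \mathrm dm=\mathrm ds-h\dd\theta.
\]
Hence $\oint h\dd\theta=2\pi p$. The divergence theorem and an integration by parts give
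\[
 2\pi R^2=\oint h\dd s=\oint h\,(\mathrm dm+h\dd\theta)=\oint(h^2-m^2)\dd\theta .
\]
Therefore
\begin{equation}\label{eq:deficit}
 \oint\bigl(m^2-(h-p)^2\bigr)\dd\theta=2\pi(p^2-R^2).
\end{equation}

By convexity $h=H\circ\theta$, where $H(\vartheta):=\max_{x\in\overline\Omega}\Rea(xe^{-\ii\vartheta})$ is the support function. The substitution rule $\oint F(\theta)\dd\theta=\int_0^{2\pi}F$ holds for every continuous $2\pi$-periodic $F$, whether or not $\theta$ is injective. So $H$ has mean $p$, and $p-H$ has a periodic primitive $Y$ of mean zero. The function $y:=Y\circ\theta$ satisfies $\mathrm dy=(p-h)\dd\theta$. Wirtinger's inequality and an integration by parts give, respectively,
\[
 \oint y^2\dd\theta\le\oint(h-p)^2\dd\theta,
 \qquad
 \oint ym\dd\theta=\oint y\dd(h-p)=\oint(h-p)^2\dd\theta .
\]
Put $\eta:=y-m$. Then $\mathrm d\eta=p\dd\theta-\mathrm ds$, and
\[
 \oint\eta^2\dd\theta=\oint(y^2-2ym+m^2)\dd\theta\le\oint\bigl(m^2-(h-p)^2\bigr)\dd\theta .
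\]
The claim follows from~\eqref{eq:deficit}.
\end{proof}

\section{Parallel coordinates and averages of the phase}\label{sec:phase}

As $\Omega$ is convex, $x=\gamma(s)+t\nu(s)$ defines global coordinates $(s,t)\in(\R/L\mathbb Z)\times[0,\infty)$ on the closure of $\Omega^\ext$. They are orthogonal, because $\partial_tx=\nu$ and $\partial_sx=(1+t\theta')\,\ii\nu$. The parallel curve $\Gamma_t$ at distance $t$ has unit tangent $\ii\nu$ and length element $\mathrm d\ell=\mathrm ds+t\dd\theta$. The area element is $\mathrm d\ell\dd t$. Define
\[
 P:=p+t,\qquad \delta:=\frac{\eta}{P},\qquad \chi:=\theta-\delta .
\]
Up to an additive constant, $\chi$ is the phase used in~\cite{KL26}. It increases by $2\pi$ along each $\Gamma_t$, so $e^{\ii\chi}$ is a smooth function on the closure of $\Omega^\ext$. From $\mathrm d\eta=p\dd\theta-\mathrm ds$ we get
\begin{equation}\label{eq:chi}
 \mathrm d\chi=\frac{\mathrm d\ell}{P},\qquad
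 \partial_t\chi=\frac\delta P,\qquad\text{and hence}\qquad
 |\nabla\chi|^2=\frac{1+\delta^2}{P^2}.
\end{equation}
In particular, the mean value of a function $f$ over $\Gamma_t$ is
\[
 \av f:=\frac1{2\pi P}\int_{\Gamma_t}f\dd\ell=\frac1{2\pi}\oint f\dd\chi,
\]
and $\av{e^{\ii\chi}}=0$.

\begin{lemma}\label{lem:means}
Suppose that $\Omega$ is not a disk, and let $\eps:=(p-R)/r$, so that $P/r=1+\eps$. Then, for every $t\ge0$,
\[
 \av{\delta^2}<2\eps
 \qquad\text{and}\qquad
 |\av{\delta e^{\ii\chi}}|<\eps .
\]
\end{lemma}

\begin{proof}
The isoperimetric inequality gives $p>R$, so $p+R<2P$ and $r<P$. Since $\mathrm d\chi=\mathrm d\theta-\mathrm d\delta$ and $\oint\delta^2\dd\delta=0$, Lemma~\ref{lem:eta} yields
\begin{equation}\label{eq:variance}
 \av{\delta^2}=\frac1{2\pi}\oint\delta^2\dd\theta\le\frac{p^2-R^2}{P^2}<2\eps .
\end{equation}
The curve $\Gamma_t$ is closed, so its unit tangent $\ii\nu=\ii e^{\ii\chi}e^{\ii\delta}$ has mean zero. Combining this with $\av{e^{\ii\chi}}=0$ and $|1+\ii\delta-e^{\ii\delta}|\le\delta^2/2$, we find
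\[
 |\av{\delta e^{\ii\chi}}|
 =\bigl|\av{(1+\ii\delta-e^{\ii\delta})e^{\ii\chi}}\bigr|
 \le\tfrac12\av{\delta^2}<\eps .\qedhere
\]
\end{proof}

\section{The energy on a parallel curve and the proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Omega$ is a disk, the two sides agree. If $\alpha\ge-1/R$, the right-hand side is zero and the inequality holds. We may therefore assume that $\alpha<-1/R$ and that $\Omega$ is not a disk, and we must show that $\lambda_2^\alpha(\Omega^\ext)<-k^2$.

Take $a,b\in\C$ with $|a|^2+|b|^2=1$ and put
\[
 u:=g(t)\,w,\qquad w:=a+be^{\ii\chi}.
\]
Since $w$ and $\nabla w$ are bounded, $u$ belongs to $H^1(\Omega^\ext)$. By~\eqref{eq:chi}, Lemma~\ref{lem:means} and $2|ab|\le1$, on every $\Gamma_t$ we have
\begin{align*}
 \av{|w|^2}&=1,\\
 \av{|\nabla w|^2}&=|b|^2\,\frac{1+\av{\delta^2}}{P^2}\le\frac{(1+\eps)^2}{P^2}=\frac1{r^2},\\
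 \bigl|\av{\partial_t|w|^2}\bigr|&=\frac2P\bigl|\Rea\bigl(\ii\,\overline ab\,\av{\delta e^{\ii\chi}}\bigr)\bigr|<\frac\eps P .
\end{align*}
Insert these into $|\nabla u|^2=(g')^2|w|^2+g^2|\nabla w|^2+gg'\,\partial_t|w|^2$. Using $gg'<0$, then~\eqref{eq:bessel}, and finally $P/r-\eps=1$, we obtain
\begin{equation}\label{eq:key}
\begin{aligned}
 \frac1{2\pi}\int_{\Gamma_t}\bigl(|\nabla u|^2+k^2|u|^2\bigr)\dd\ell
 &<P\Bigl((g')^2+k^2g^2+\frac{g^2}{r^2}\Bigr)-\eps\,gg'\\
 &=P(gg')'+\Bigl(\frac Pr-\eps\Bigr)gg'=(Pgg')' .
\end{aligned}
\end{equation}
Integration over $t\in(0,\infty)$, together with~\eqref{eq:g} and the decay of $g$ and $g'$, gives
\[
 \int_{\Omega^\ext}\bigl(|\nabla u|^2+k^2|u|^2\bigr)\dd x
 <-2\pi p\,\alpha\,g(0)^2=-\alpha\int_{\partial\Omega}|u|^2\dd s .
\]
Thus $\mathfrak q_\alpha[u]<-k^2\|u\|^2_{L^2(\Omega^\ext)}$ for every nonzero $u$ in the two-dimensional space spanned by $g$ and $ge^{\ii\chi}$. By~\eqref{eq:minmax}, $\lambda_2^\alpha(\Omega^\ext)<-k^2=\lambda_2^\alpha(\cB_R^\ext)$.
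\end{proof}

\begin{remark}[A larger comparison disk]\label{rem:larger}
For non-circular $\Omega$ let
\[
 \varrho:=\frac{2p^3}{3p^2-R^2}.
\]
Then $2p/3<\varrho<p$, and $\varrho>R$ because $2p^3-R(3p^2-R^2)=(p-R)^2(2p+R)$. Repeat the proof with the profile of $\cB_\varrho^\ext$, with $r=\varrho+t$ and with $\eps=(p-\varrho)/r$. Only the last inequality in~\eqref{eq:variance} has to be checked again. It is an equality at $t=0$. It is strict for $t>0$, since $P^2/r$ is strictly increasing in $t$ when $2\varrho>p$. So~\eqref{eq:key} holds for all $t>0$, and
\[
 \lambda_2^\alpha(\Omega^\ext)\le\lambda_2^\alpha(\cB_\varrho^\ext)\qquad\text{for all }\alpha\in\R.
\]
The right-hand side is non-increasing in the radius~\cite[Proposition~2.4]{KL24}, so this sharpens Theorem~\ref{thm:main}. It also shows that $\lambda_2^\alpha(\Omega^\ext)\le\lambda_2^\alpha(\cB_{2p/3}^\ext)$, a bound involving only the perimeter.
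\end{remark}

\begin{remark}[Limits of the method]
We needed convexity for the identity $h=H\circ\theta$ and for the global parallel coordinates. The fixed-perimeter part of~\cite[Conjecture~1.2]{KL24} would require the comparison radius $p$. That choice gives $\eps=0$, which is incompatible with~\eqref{eq:variance} for a non-circular domain. Neither this part of the conjecture nor the non-convex case is settled here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{EL}
P.~Exner and V.~Lotoreichik, \emph{Spectral optimization for Robin Laplacian on domains admitting parallel coordinates}, Math. Nachr. \textbf{295} (2022), 1163--1173.

\bibitem{FK}
P.~Freitas and D.~Krej\v{c}i\v{r}\'{i}k, \emph{The first Robin eigenvalue with negative boundary parameter}, Adv. Math. \textbf{280} (2015), 322--339.

\bibitem{FL}
P.~Freitas and R.~S.~Laugesen, \emph{From Neumann to Steklov and beyond, via Robin: the Weinberger way}, Amer. J. Math. \textbf{143} (2021), 969--994.

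\bibitem{HLP}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{H}
A.~Hurwitz, \emph{Sur quelques applications g\'eom\'etriques des s\'eries de Fourier}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{19} (1902), 357--408.

\bibitem{KL18}
D.~Krej\v{c}i\v{r}\'{i}k and V.~Lotoreichik, \emph{Optimisation of the lowest Robin eigenvalue in the exterior of a compact set}, J. Convex Anal. \textbf{25} (2018), 319--337.

\bibitem{KL20}
D.~Krej\v{c}i\v{r}\'{i}k and V.~Lotoreichik, \emph{Optimisation of the lowest Robin eigenvalue in the exterior of a compact set, II: non-convex domains and higher dimensions}, Potential Anal. \textbf{52} (2020), 601--614.

\bibitem{KL24}
D.~Krej\v{c}i\v{r}\'{i}k and V.~Lotoreichik, \emph{Optimisation and monotonicity of the second Robin eigenvalue on a planar exterior domain}, Calc. Var. Partial Differential Equations \textbf{63} (2024); arXiv:2307.14286.

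\bibitem{KL26}
D.~Krej\v{c}i\v{r}\'{i}k and V.~Lotoreichik, \emph{Optimization of the second Robin eigenvalue on a planar exterior domain under fixed area constraint}, preprint (2026), arXiv:2610.34320.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{PW}
L.~E.~Payne and H.~F.~Weinberger, \emph{Some isoperimetric inequalities for membrane frequencies and torsional rigidity}, J. Math. Anal. Appl. \textbf{2} (1961), 210--216.

\end{thebibliography}

\end{document}
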